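\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\nd}{\mathcal{N}_d}
\newcommand{\s}{\underline{s}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SV}{\operatorname{SV}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Conf}{\operatorname{Conf}_m}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\left|#1\right|}

\title[Classification by a continuity argument]{Entire functions $p\circ\exp$ with escaping singular values:\\ classification by a continuity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
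We give a short proof of Bogdanov's classification of the functions $p\circ\exp$, with $p$ a polynomial, whose singular values escape on rays with prescribed potentials and non-overlapping external addresses. The proof combines an a priori bound, obtained from Koebe's quarter theorem, with Rouch\'e's theorem. It also counts the realizations exactly. The count corrects the uniqueness assertion: with two or more singular values there are several realizations, one for each of finitely many combinatorial types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The subject of this article is the Classification Theorem which concludes Bogdanov's series \cite{B1,B2,B3,B4}. We take the definitions from that series but use none of its results. The only outside tools are classical theorems of complex analysis.

\section{Introduction}

The \emph{escaping set} $I(f)$ of a transcendental entire function $f$ consists of the points whose orbits tend to $\infty$. For functions of finite order with bounded singular set it is built from curves called \emph{dynamic rays} \cite{SZ,RRRS}. In the family
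$$\nd:=\{p\circ\exp:\ p\text{ monic of degree }d\},$$
a point on a ray has two coordinates. Its \emph{external address} $\s\in\mathbb{Z}^{\mathbb{N}}$ names the ray, and its \emph{potential} $t>t_{\s}$ measures the speed of escape. The problem is to prescribe these coordinates for all singular values at once, within the \emph{parameter space} of a given $f_0\in\nd$. This space consists of the entire functions $\varphi\circ f_0\circ\psi$ with $\varphi,\psi:\C\to\C$ quasiconformal. Each of them is affinely conjugate to a member of $\nd$, and addresses and potentials refer to this normalization.

For $d=1$ the problem was solved by F\"orster and Schleicher \cite{FS}; see also \cite{FRS,F,B1}. Bogdanov treated all $d$ by Thurston iteration on an infinite-dimensional Teichm\"uller space. His proof has three stages: singular orbits that stay apart \cite{B2}, orbits that form clusters \cite{B3}, and (pre-)periodic addresses \cite{B4}. The later article \cite{B5} extends the iteration to more general functions under a sparseness condition on the post-singular set.

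To state uniqueness correctly we need one finite piece of data. Let $v_1,\dots,v_m$ be the singular values of $f_0$, and put
$$X:=\{(g,w)\in\nd\times\C^m:\ g=\varphi\circ f_0\circ\psi,\ w_i=\varphi(v_i)\text{ for some quasiconformal }\varphi,\psi\}.$$
The projection $\Pi(g,w)=w$ is a covering of finite degree $D$ over the space $\Conf$ of $m$-tuples of distinct points (Lemma~\ref{lmm:covering}). Over the convex set
$$\Omega:=\{w\in\C^m:\ \Re w_1<\dots<\Re w_m\}$$
it splits into $D$ sheets, which we call \emph{types}. Suppose that the $w_i$ lie on disjoint rays of $g$. Slide them to $\infty$ along these rays, raising the potential of $w_i$ at speed $i$, and lift this motion to $X$. The sheet in which the lift eventually stays is the \emph{type of} $g$.

\begin{thm}[Classification Theorem]
\label{thm:main}
Let $f_0\in\nd$ have singular values $v_1,\dots,v_m$. Choose pairwise non-overlapping exponentially bounded external addresses $\s^1,\dots,\s^m$ and numbers $T_i>t_{\s^i}$. Then for each of the $D$ types there is exactly one $g=\varphi\circ f_0\circ\psi\in\nd$ of that type for which every $\varphi(v_i)$ escapes on rays with address $\s^i$ and potential $T_i$.

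Conversely, if the singular values of a function in the parameter space of $f_0$ escape on rays whose orbits do not overlap, then this function, normalized to lie in $\nd$, arises in this way.
\end{thm}

\begin{remark}
\label{rem:uniqueness}
In \cite[Theorem~1.1]{B4} uniqueness is asserted without reference to a type. In that form it holds only for $m=1$: if $m\geq2$, then $D\geq 2$ and the $D$ functions are pairwise not affinely conjugate (Proposition~\ref{prp:count}). For example, if $d=m=2$, the two types correspond to the two signs in
$$g(z)=e^{2z}\pm2\sqrt{w_1-w_2}\,e^z+w_1,$$
and each sign yields a realization. Thus Theorem~\ref{thm:main} gives the existence and converse statements of \cite{B4} as they stand, and uniqueness in its sharp form. Informally, in Thurston iteration the choice of a type is made when one chooses the capture.
\end{remark}

The same argument gives \cite[Theorem~1.3]{B4} for each type.

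\begin{thm}[Multidimensional parameter rays]
\label{thm:rays}
For fixed addresses and a fixed type, the coefficients of the function $g$ in Theorem~\ref{thm:main} are continuous in $T=(T_1,\dots,T_m)$.
\end{thm}

We follow the scheme that F\"orster and Schleicher \cite{FS} used for $d=1$. The realizations are the zeros of a holomorphic map depending on $T$. An a priori bound shows that their number does not depend on $T$, and for large potentials they are easy to count.

The difficulty lies in the bound, which in \cite{FS} comes from estimates of winding numbers of rays. Our contribution is a different proof of it, valid for all $d$ (Proposition~\ref{prp:bound}). If the singular values have size at most $\rho$, rays are almost straight at potentials above roughly $\log\rho$. Because the addresses do not overlap, a whole half-plane around such a straight piece can be pulled back univalently along a singular ray. Koebe's theorem then gives $\rho=O(\log^2\rho)$. No Teichm\"uller space or homotopy estimate is needed, and clusters and (pre-)periodic addresses require no separate treatment.

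\section{Prerequisites}

The material of this section is essentially known; its sources are named in Section~\ref{sec:ack}. We prove what is specific to $\nd$, with the uniformity that we need later.

\subsection{Inverse branches}

We identify $\nd$ with $\C^d$ by the coefficients of $p$. The set $\SV(g)$ of singular values of $g=p\circ\exp$ consists of $p(0)$ and the critical values of $p$. It varies continuously with $g$, and $g$ is a covering over its complement. Write
$$\omega:=2\pi\mathrm{i}/d,\qquad \HH_x:=\{z:\Re z>x\},$$
and for $\rho\geq1$ let $\nd(\rho)$ be the set of $g\in\nd$ whose singular values have modulus at most $\rho$.

\begin{lmm}[Inverse branches]
\label{lmm:branches}
Let $g\in\nd(\rho)$.
\begin{enumerate}
\item For all $z$ we have $\Re z\leq\frac1d\log\max\{\rho,\abs{g(z)}\}+\log4$. Moreover, $\nd(\rho)$ is bounded.
\item The branches of $g^{-1}$ on $\HH_\rho$ can be labeled $L_k$, $k\in\mathbb{Z}$, so that, with an absolute constant $C$,
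\begin{equation}
\label{eqn:log}
\abs{L_k(z)-\tfrac1d\Log z-\omega k}\leq C(\rho/\abs{z})^{1/d}\qquad\text{for }\abs{z}\geq2^d\rho.
\end{equation}
\item If $\eta:\HH_x\to\C$ is holomorphic and $g^n\circ\eta=\id$ for some $n\geq1$, then
\begin{equation}
\label{eqn:koebe}
\abs{\eta'(z)}\leq\frac{4}{\Re z-x}.
\end{equation}
\end{enumerate}
\end{lmm}

\begin{proof}
Put $r=\rho^{1/d}$. Since $p$ is unbranched over $\{\abs{z}>\rho\}$, there is a conformal map $h$ from $\{\abs{\zeta}>r\}$ onto $\{\abs{p}>\rho\}$ with $p(h(\zeta))=\zeta^d$ and $h(\zeta)/\zeta\to1$ at $\infty$. It omits $0$ because $\abs{p(0)}\leq\rho$. Hence $u\mapsto r/h(r/u)$ is a normalized univalent function on the unit disk.

By the quarter theorem, $\abs{p(\zeta)}\leq\rho$ implies $\abs{\zeta}\leq4r$. This bounds the roots of $p$. With $\max\{\rho,\abs{g(z)}\}$ in place of $\rho$, it also gives the inequality in (1).

The class of normalized univalent functions is compact, so the branch of $\log(h(\zeta)/\zeta)$ vanishing at $\infty$ has modulus at most $Cr/\abs{\zeta}$ for $\abs{\zeta}\geq2r$. This gives (2) for $L_k(z):=\lambda+\log(h(e^\lambda)/e^\lambda)$, where $\lambda=\frac1d\Log z+\omega k$.

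In (3), the function $e^\eta$ is univalent and omits $0$. Apply the quarter theorem to it on the disk of radius $\Re z-x$ about $z$.
\end{proof}

\subsection{Dynamic rays and legs}

Let $F(t):=e^{dt}-1$. This is a convex homeomorphism of $[0,\infty)$ with $F'(t)>1$ for $t>0$. In particular, $F^k(4t)\geq4F^k(t)$, and $\abs{F^n(t)-F^n(t')}\to\infty$ whenever $t\neq t'$.

An \emph{external address} is a sequence $\s=(s_0s_1\dots)$ of integers, and $\sigma$ denotes the shift. Two addresses $\s,\s'$ \emph{overlap} if $\sigma^k\s=\sigma^l\s'$ for some $k,l\geq0$. An address is \emph{exponentially bounded} if $s_n/F^n(t)\to0$ for some $t>0$, and $t_{\s}$ is the infimum of these $t$. The \emph{model orbit} of $(\s,t)$ is
$$c_n(t):=F^n(t)+\omega s_n,\qquad n\geq0.$$

\begin{defn}[Rays]
A \emph{ray tail} of $g$ is a curve $\Gamma:[0,\infty)\to\C$ on which $g^n\to\infty$ uniformly, and such that each $g^n\circ\Gamma$, $n\geq 0$, is injective and tends to $\infty$. A \emph{dynamic ray} is a maximal curve defined on $(0,\infty)$ whose restrictions to all intervals $[u,\infty)$ are ray tails. The points of dynamic rays are said to \emph{escape on rays}.
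\end{defn}

A function $g\in\nd$ is bounded on left half-planes, so on a ray tail $\Re g^n(\Gamma(u))\to+\infty$ as $n+u\to\infty$. Hence there are integers $s_n$ such that
\begin{equation}
\label{eqn:address}
g^n(\Gamma(u))=L_{s_n}\big(g^{n+1}(\Gamma(u))\big)\qquad\text{whenever $n+u$ is large.}
\end{equation}
They form the \emph{address} of the ray. A point $z$ of the ray has \emph{potential} $t$ if $g^n(z)-c_n(t)\to0$.

\begin{defn}[Legs]
Let $\s$ be exponentially bounded and $T>t_{\s}$. An \emph{$(\s,T)$-leg} of $g$ is a curve $\gamma:[T,\infty)\to\C$ such that $\abs{g^n(\gamma(t))-c_n(t)}\leq1/d$ whenever $F^n(t)$ is large enough.
\end{defn}

\begin{lmm}[Shadowing]
\label{lmm:shadowing}
Given $\s$ and $T^0>t_{\s}$, there is $A\geq3$ with the following property. Let $\rho\geq 1$, $g\in\nd(\rho)$, $t\geq T^0$ and $F^n(t)\geq A+\log\rho$. Then $\abs{\omega s_n}\leq F^n(t)/2$, and:
\begin{enumerate}
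\item There is exactly one point $R_n=R_n(g,t)$ with $\abs{g^k(R_n)-c_{n+k}(t)}\leq1/d$ for all $k\geq0$. It is continuous in $(g,t)$ and holomorphic in $g$ on the interior of $\nd(\rho)$. Moreover, $R_n=L_{s_n}(R_{n+1})$, and $R_n-c_n(t)\to0$ as $n\to\infty$.
\item Every $(\s,T)$-leg $\gamma$ of $g$ with $T^0\leq T\leq t$ satisfies $g^n(\gamma(t))=R_n(g,t)$.
\end{enumerate}
\end{lmm}

\begin{proof}
We have $\abs{\omega s_n}\leq F^n(T^0)/2$ for all but finitely many $n$, so the bound on $\abs{\omega s_n}$ holds if $A$ is large.

(1) Let $B_n$ be the closed disk of radius $1/d$ about $c_n(t)$, and put $u=F^n(t)$. For $z\in B_{n+1}$ we have $\Re z\geq e^{du}-2\geq(e^A-2)\rho$ and $\abs{z-e^{du}}\leq2+\abs{\omega s_{n+1}}$. If $A$ is large, \eqref{eqn:log} therefore gives, for all $k$,
\begin{equation}
\label{eqn:error}
\abs{L_k(z)-u-\omega k}\leq\frac1d\cdot\frac{2+\abs{\omega s_{n+1}}}{e^{du}-2}+C\Big(\frac{\rho}{e^{du}-2}\Big)^{1/d}<\frac1d,
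\end{equation}
and \eqref{eqn:koebe} gives $\abs{L_k'}\leq1/2$ on $B_{n+1}$. So $L_{s_n}(z)$ is the only preimage of $z$ in $B_n$. It is simple and interior to $B_n$, hence holomorphic in $(g,z)$. The compact sets $L_{s_n}\circ\dots\circ L_{s_{n+k-1}}(B_{n+k})$ are nested and have diameter at most $2^{1-k}$. Their common point is the unique $R_n$. It is the uniform limit of the images of the centers $c_{n+k}(t)$, which gives continuity and holomorphy. The last assertion holds because the middle expression in \eqref{eqn:error} tends to $0$ as $n\to\infty$.

(2) By the uniqueness in (1), the identity holds when $F^n(t)$ is large. In particular, for large $n$ it holds for all $t\geq T$. Suppose that it holds for $n+1$. On the interval $\{t\geq T:F^n(t)\geq A+\log\rho\}$ we then have $g^n\circ\gamma=L_k\circ R_{n+1}$ with a constant $k$. Taking $t$ large shows that $k=s_n$.
\end{proof}

The next lemma translates between rays and legs.

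\begin{lmm}[Rays and legs]
\label{lmm:rays_legs}
Let $g\in\nd$.
\begin{enumerate}
\item If $z$ lies on a dynamic ray with address $\s$, then $\s$ is exponentially bounded, $z$ has a potential $T>t_{\s}$, and the part of the ray from $z$ to $\infty$, parametrized by potential, is an $(\s,T)$-leg.
\item If $\gamma$ is an $(\s,T)$-leg and $t>T$, then $\gamma(t)$ escapes on rays with address $\s$ and potential $t$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Let $g\in\nd(\rho)$ and $z=\Gamma(u_0)$, where $\Gamma$ is a ray tail and $u_0>0$. Write $z_n(u)=x_n(u)+\mathrm{i}y_n(u):=g^n(\Gamma(u))$. Since $\abs{L_k'}\leq1/2$ on $\HH_{\rho+8}$, we have:
\begin{itemize}
\item[$(*)$] two sequences in $\HH_{\rho+8}$ that satisfy $z_n=L_{s_n}(z_{n+1})$ and stay at bounded distance from each other are equal.
\end{itemize}
By \eqref{eqn:log} and \eqref{eqn:address}, there is $N$ such that for $n\geq N$ and all $u,u'$,
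$$x_n(u)>\rho+8,\qquad\abs{y_n(u)-y_n(u')}\leq4,\qquad\abs{z_{n+1}(u)}\geq\tfrac12e^{d\delta_n}\abs{z_{n+1}(u')},$$
where $\delta_n=x_n(u)-x_n(u')$. Say that $u$ is \emph{ahead of} $u'$ if $\delta_n>3$ for some $n\geq N$. As $\abs{y_{n+1}(u)}\leq2\abs{z_{n+1}(u')}$, this implies
$$x_{n+1}(u)\geq\big(\tfrac12e^{\delta_n}-2\big)\abs{z_{n+1}(u')}\geq8\abs{z_{n+1}(u')}.$$
By induction $\delta_n\to+\infty$, and consequently $y_n(u)/x_n(u)\to0$.

By $(*)$, exactly one of any two distinct parameters is ahead of the other. Being ahead is an open condition, the set $\{(u,u'):u>u'\}$ is connected, and large $u$ are ahead of $0$. So $u$ is ahead of $u'$ whenever $u>u'$.

For every $u>0$ we thus have $y_n/x_n\to0$, and \eqref{eqn:log} gives $z_n=F^{-1}(x_{n+1})+\omega s_n+o(1)$. Hence $F^{-1}$ maps $[x_{n+1}-1,x_{n+1}+1]$ into an $o(1)$-neighborhood of $x_n$. Nested intervals yield $t=t(u)>0$ with $F^n(t)-x_n\to0$. Then $z_n-c_n(t)\to0$ and $s_n/F^n(t)\to0$. So $\s$ is exponentially bounded and $\Gamma(u)$ has potential $t(u)\geq t_{\s}$. Since $\delta_n\to+\infty$ for $u>u'$, the function $t(u)$ is strictly increasing. Therefore $T:=t(u_0)>t_{\s}$.

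For all large $n$ and all $u\geq u_0$, property $(*)$ gives $z_n(u)=R_n(g,t(u))$. The curve $R_n(g,\cdot)$ is injective and proper, so $u\mapsto t(u)$ is a homeomorphism of $[u_0,\infty)$ onto $[T,\infty)$. By \eqref{eqn:address}, the identity also holds for the remaining $n$ when $u$ is large. Thus the reparametrized curve is a leg.

(2) Distinct potentials have diverging model orbits, so all $g^n\circ\gamma$ are injective and $\gamma$ is a ray tail. Hence $\gamma|_{(T,\infty)}$ extends to a dynamic ray. Lemma~\ref{lmm:shadowing} identifies the address and the potential.
\end{proof}

\subsection{Parameter space}

We use the Measurable Riemann Mapping Theorem, including the following form of it \cite{AB}. A compactly supported $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a unique quasiconformal $h:\C\to\C$ with $h(0)=0$ and $h(\zeta)/\zeta\to1$ at $\infty$. If $\mu$ depends holomorphically on parameters and has uniformly bounded support, then each $h(\zeta)$ is holomorphic in these parameters.

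\begin{lmm}[Finite covering]
\label{lmm:covering}
Every function in the parameter space of $f_0$ is affinely conjugate to a member of $\nd$. The set $X$ is a closed complex submanifold of $\nd\times\Conf$, and $\Pi:X\to\Conf$ is a holomorphic covering of finite degree $D\geq1$.
\end{lmm}

\begin{proof}
Let $g=\varphi\circ p_0\circ\exp\circ\,\psi$ be entire. Write $\varphi\circ p_0=p\circ h$, where $p$ is a polynomial of degree $d$ and $h$ is quasiconformal with $h(0)=0$. Then $h\circ\exp=\exp\circ\,\tilde h$ for a quasiconformal $\tilde h$. The homeomorphism $\tilde h\circ\psi$ must be holomorphic, so $g(z)=p(e^{az+b})$. A rescaling and a translation conjugate $g$ into $\nd$.

The fibers of $\Pi$ are finite. Indeed, the fiber over $w$ lies in the algebraic set of those monic $p$ for which $p(0)\in\{w_1,\dots,w_m\}$ and $p'$ divides $\prod_i(p-w_i)$. This set is bounded by Lemma~\ref{lmm:branches}(1), hence finite.

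Let $\theta$ be quasiconformal and equal to the identity near $\infty$. For monic $p$ put $\theta_*p:=\theta\circ p\circ h^{-1}$, where $h$ is the normalized map with the same Beltrami coefficient as $\theta\circ p$. This is a monic polynomial of degree $d$, and $(\theta^{-1})_*\theta_*p=p$. Since $h$ lifts under $\exp$, the operation $\theta_*$ maps the fiber over $w$ bijectively onto the fiber over $\theta(w)$.

Fix $w^0\in\Conf$ and a smooth function $\chi$ with small support that equals $1$ near $0$. For $w$ near $w^0$, the map $\theta_w(z):=z+\sum_i(w_i-w_i^0)\chi(z-w_i^0)$ is quasiconformal and sends $w^0$ to $w$. The polynomial $(\theta_w)_*p$ is holomorphic in $w$, because it equals $a+\prod_k(\zeta-h_w(\zeta_k))$, where $a$ is a fixed large number and the $\zeta_k$ are the roots of $p-a$. So over a neighborhood of $w^0$ the set $X$ is a finite disjoint union of holomorphic graphs. Finally, $\Conf$ is connected and $X\neq\emptyset$.
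\end{proof}

\subsection{Zeros of holomorphic maps}

We need two standard facts; see \cite{C}.
\begin{itemize}
\item[(Z1)] A compact analytic subset of an open set in $\C^n$ is finite.
\item[(Z2)] (Rouch\'e's theorem.) An isolated zero of a holomorphic map from a domain in $\C^m$ to $\C^m$ has a positive integer multiplicity. Consider a continuous family of such maps, defined near a closed polydisk and without zeros on its boundary. Then the number of zeros in the polydisk, counted with multiplicity, is locally constant in the family.
\end{itemize}

\section{A priori bound and continuity in potentials}

Fix $f_0$ and addresses $\s^i=(s^i_0s^i_1\dots)$ as in Theorem~\ref{thm:main}. We write $c_n^i$ and $R_n^i$ for the objects attached to $\s^i$. The potentials vary in the connected set $\mathcal{T}:=\prod_i(t_{\s^i},\infty)$.

\begin{defn}[Realization]
A \emph{realization} is a point $(g,w,T)\in X\times\mathcal{T}$ such that each $w_i$ is the initial point of an $(\s^i,T_i)$-leg of $g$. We denote the set of realizations by $Z$, and its fiber over $T$ by $Z_T$.
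\end{defn}

Say that $z$ \emph{follows} $(\s,t)$ if $\abs{g^n(z)-F^n(t)-\omega s_n}\leq1/d$ for all large $n$. Then $z$ determines $t$ and, because $\abs{\omega}>2/d$, all but finitely many $s_n$. As our addresses do not overlap,
\begin{equation}
\label{eqn:distinct}
\text{if a point follows both $(\sigma^n\s^i,t)$ and $(\s^j,t')$, then $i=j$ and $t=t'$.}
\end{equation}

\begin{lmm}[Persistence of legs]
\label{lmm:persistence}
Let $g_*\in\nd$ and $T\in\mathcal{T}$, and suppose that each singular value of $g_*$ follows one of the pairs $(\s^j,T_j)$. Then there is $\epsilon>0$ such that, for each $i$, every $g$ near $g_*$ has an $(\s^i,T_i-\epsilon)$-leg $\gamma_i(g,\cdot)$. The point $\gamma_i(g,t)$ is continuous in $(g,t)$ and holomorphic in $g$. Every $(\s^i,T')$-leg of $g$ with $T'\geq T_i-\epsilon$ is a restriction of $\gamma_i(g,\cdot)$.
\end{lmm}

\begin{proof}
Choose $\epsilon$ so that $T^0:=T_i-\epsilon$ satisfies $T^0>t_{\s^i}$ and $F(T^0)>T_i$. For large $n$, Lemma~\ref{lmm:shadowing} defines $R^i_n(g,t)$ for all $t\geq T^0$ and all $g$ near $g_*$. We extend the remaining $R_n^i$ to all $t\geq T^0$ by downward induction.

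Suppose that $R_n^i$ has been extended and $n\geq1$. The point $R^i_n(g_*,t)$ follows $(\sigma^n\s^i,F^n(t))$, and $F^n(t)>T_i$. By \eqref{eqn:distinct}, it is not a singular value. The curves $R^i_n(g,\cdot)$ tend to $\infty$ uniformly in $g$, so $R_n^i(g,\cdot)$ avoids $\SV(g)$ for all $g$ near $g_*$. It therefore has a unique lift under $g$ that agrees with $R^i_{n-1}(g,\cdot)$ for large $t$. By the implicit function theorem, this lift is continuous in $(g,t)$ and holomorphic in $g$.

Put $\gamma_i:=R_0^i$. The last assertion follows from Lemma~\ref{lmm:shadowing}(2) and the uniqueness of the lifts.
\end{proof}

Consequently, near each of its points $Z$ is the zero set of
\begin{equation}
\label{eqn:Phi}
\Phi(g,w,T):=\big(w_i-\gamma_i(g,T_i)\big)_{i=1}^m.
\end{equation}
This map is continuous, and for fixed $T$ it is holomorphic on an open subset of the $m$-dimensional manifold $X$.

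The legs of a realization are unique by the lemma, and disjoint by \eqref{eqn:distinct}. Hence
\begin{equation}
\label{eqn:slide}
u\mapsto\big(\gamma_1(g,T_1+u),\gamma_2(g,T_2+2u),\dots,\gamma_m(g,T_m+mu)\big),\qquad u\geq0,
\end{equation}
is a path in $\Conf$. By Lemma~\ref{lmm:shadowing}, it lies in $\Omega$ for $u\geq u_0$, where $u_0$ can be chosen locally uniformly on $Z$. Its lift starting at $(g,w)$ defines the type of the realization. The path depends continuously on the realization, so \emph{the type is locally constant on $Z$}.

We turn to the a priori bound. Fix $T^0\in\mathcal{T}$ and $\Lambda\geq1$, and let
$$\mathcal{K}:=\{T:\ T_i\geq T_i^0\text{ and }T_j\leq\Lambda T_i\text{ for all }i,j\}.$$
Constants in the next two statements depend only on $d$, the addresses and $\mathcal{K}$. Write $t_{in}:=F^n(T_i)$.

\begin{lmm}[No long coincidences]
\label{lmm:coincidences}
There is a constant $M$ with the following property. If $T\in\mathcal{K}$, $0\leq k<n$, $t_{in}\leq4t_{jk}$, and $\s^j$ agrees with $\sigma^{n-k}\s^i$ in the first $k$ entries, then $t_{jk}\leq M$.
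\end{lmm}

\begin{proof}
If $i=j$, then $F(t_{jk})\leq t_{in}\leq4t_{jk}$, which bounds $t_{jk}$.

Let $i\neq j$. From $F^n(T_i)\leq4F^k(T_j)\leq F^k(4T_j)$ we get $F^{n-k}(T_i)\leq4\Lambda T_i$. This bounds $T_i$, and then also $T_j$ and $n-k$. For each of the finitely many values of $n-k$, the sequences $\s^j$ and $\sigma^{n-k}\s^i$ are different. So $k$ is bounded, and hence so is $t_{jk}$.
\end{proof}

\begin{prp}[A priori bound]
\label{prp:bound}
There is a constant $\rho_0$ such that every realization $(g,w,T)$ with $T\in\mathcal{K}$ satisfies
$$\max_i\abs{w_i}\leq\max\{\rho_0,2T_1,\dots,2T_m\}.$$
\end{prp}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be the legs, and put $a_{jk}:=g^k(w_j)$. Since $\abs{a_{jk}}/t_{jk}\to1$ as $k\to\infty$, there is a smallest $\rho\geq\max\{1,2T_1,\dots,2T_m\}$ such that
\begin{equation}
\label{eqn:rho}
\abs{a_{jk}}\leq\max\{\rho,2t_{jk}\}\qquad\text{for all }j,k.
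\end{equation}
In particular, $g\in\nd(\rho)$. If $\rho=\max\{1,2T_1,\dots,2T_m\}$, we are done. Otherwise there are indices $i,q$ with
$$\rho=\abs{a_{iq}}>2t_{iq}.$$
We show that this is impossible when $\rho$ exceeds a constant.

\smallskip
\emph{Step 1: position of the post-singular points.} Let $A$ be as in Lemma~\ref{lmm:shadowing} for all the pairs $(\s^j,T_j^0)$, and put $\ell:=A+\log\rho$. By that lemma, if $t\geq T_j$ and $F^k(t)\geq\ell$, then
\begin{equation}
\label{eqn:high}
\abs{g^k(\gamma_j(t))-c_k^j(t)}\leq1/d\qquad\text{and}\qquad\abs{g^k(\gamma_j(t))}\leq2F^k(t).
\end{equation}
In particular, $t_{iq}<\ell$. If $t_{jk}<\ell$, then $\abs{g(a_{jk})}\leq2e^{d\ell}$ by \eqref{eqn:rho}, and Lemma~\ref{lmm:branches}(1) gives
\begin{equation}
\label{eqn:low}
\Re a_{jk}\leq\ell+\log8\leq2\ell.
\end{equation}

\smallskip
\emph{Step 2: pulling back a half-plane.} Put $\tau:=8\ell$. Fix $n\geq1$ and let $y:=\max\{\tau,t_{in}\}$. As $y$ is large, each $F$-orbit meets $[y/4-1,y/2+1]$ at most once. So we can choose $x\in[y/4,y/2]$ with $\abs{x-t_{jk}}>1$ for all $j,k$.

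We claim that there are holomorphic maps $\eta_0=\id,\eta_1,\dots,\eta_n$ on $\HH_x$ with $g\circ\eta_{k+1}=\eta_k$ and
\begin{equation}
\label{eqn:eta}
\eta_k\big(g^n(\gamma_i(t))\big)=g^{n-k}(\gamma_i(t))\qquad\text{whenever }F^n(t)\geq y.
\end{equation}
The points $g^n(\gamma_i(t))$ in question lie in $\HH_x$ by \eqref{eqn:high}. Suppose that $\eta_k$ has been constructed and $k<n$. If $\eta_k(\HH_x)$ contains no singular value, then $\eta_k$ lifts under $g$, and the lift through the appropriate point of $g^{n-k-1}\circ\gamma_i$ is the required $\eta_{k+1}$.

Assume therefore that $w_j\in\eta_k(\HH_x)$. Then $\Re a_{jk}>x\geq2\ell$. By \eqref{eqn:low} we have $t_{jk}\geq\ell$, so $t_{jk}>x-1$ by \eqref{eqn:high}, and then $t_{jk}>x+1$ by the choice of $x$. By \eqref{eqn:high} again, the whole curve $g^k\circ\gamma_j$ lies in $\HH_x$. The set of $t$ for which $\eta_k(g^k(\gamma_j(t)))=\gamma_j(t)$ is closed and contains $T_j$. It is also open, since it equals $\gamma_j^{-1}(\eta_k(\HH_x))$. Hence it is all of $[T_j,\infty)$.

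Let $t,t'\to\infty$ with $F^k(t)=F^n(t')$. By \eqref{eqn:high}, the points $g^k(\gamma_j(t))$ and $g^n(\gamma_i(t'))$ stay at bounded distance from each other, while their real parts tend to $+\infty$. For $0\leq l<k$, their images under $\eta_{k-l}$ are $g^l(\gamma_j(t))$ and $g^{n-k+l}(\gamma_i(t'))$. By \eqref{eqn:koebe}, the distance between these images tends to $0$. Comparing imaginary parts in \eqref{eqn:high} gives $s^j_l=s^i_{n-k+l}$ for $0\leq l<k$.

We also have $t_{in}\leq y\leq4x<4t_{jk}$. Lemma~\ref{lmm:coincidences} now gives $\ell\leq t_{jk}\leq M$, which is false for large $\rho$. This proves the claim.

\smallskip
\emph{Step 3: walking down the leg.} Let $N$ be the first index with $t_{iN}\geq\tau$. Then $N>q$. Since $F(t)-t\geq F(T_i^0)-T_i^0>0$ for $t\geq T_i^0$, we have $N=O(\tau)$. For $q\leq n\leq N$ put
$$u_n:=\max\{F^{-n}(\tau),T_i\},\qquad b_n:=g^q(\gamma_i(u_n)).$$
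Then $b_N=a_{iq}$. Also $F^q(u_q)=\tau$, so $\abs{b_q}\leq2\tau$ by \eqref{eqn:high}.

For $q<n\leq N$ take $y$, $x$ and $\eta_{n-q}$ from Step 2. We have $F^n(u_n)=y$ and $F^n(u_{n-1})=F(\tau)\geq y$. By \eqref{eqn:eta} and \eqref{eqn:high}, the points $b_n$ and $b_{n-1}$ are the $\eta_{n-q}$-images of two points within distance $1$ of the two ends of the horizontal segment $[y,F(\tau)]+\omega s^i_n$. As $y-x\geq\tau/2\geq12$, estimate \eqref{eqn:koebe} yields
$$\abs{b_n-b_{n-1}}\leq1+4\log\frac{F(\tau)-x}{y-x}\leq1+4d\tau.$$
Summing over $n$, we obtain
$$\rho=\abs{b_N}\leq2\tau+N(1+4d\tau)=O\big((A+\log\rho)^2\big).$$
This is impossible for large $\rho$.
\end{proof}

\begin{lmm}[Properness]
\label{lmm:proper}
The projection $Z\to\mathcal{T}$ is proper.
\end{lmm}

\begin{proof}
Let $(g^\nu,w^\nu,T^\nu)\in Z$ with $T^\nu\to T\in\mathcal{T}$. All $T^\nu$ lie in one set of the form $\mathcal{K}$. By Proposition~\ref{prp:bound}, all $g^\nu$ lie in one $\nd(\rho)$. After passing to a subsequence, $g^\nu\to g\in\nd$ and $w^\nu\to w\in\C^m$, and then $\SV(g)=\{w_1,\dots,w_m\}$.

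By Lemma~\ref{lmm:shadowing}, $\abs{(g^\nu)^n(w_j^\nu)-c_n^j(T_j^\nu)}\leq1/d$ for all $n$ beyond an index independent of $\nu$. In the limit, $w_j$ follows $(\s^j,T_j)$ under $g$. By \eqref{eqn:distinct} the $w_j$ are distinct, so $(g,w)\in X$ by Lemma~\ref{lmm:covering}. Lemma~\ref{lmm:persistence} applies to $g$ and gives $w_i=\lim\gamma_i(g^\nu,T_i^\nu)=\gamma_i(g,T_i)$. Thus $(g,w,T)\in Z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rays}]
By Lemmas~\ref{lmm:rays_legs} and~\ref{lmm:persistence}, a point $(g,w,T)\in X\times\mathcal{T}$ is a realization if and only if each $w_i$ escapes on rays with address $\s^i$ and potential $T_i$. In this case $g$ determines $w$, by \eqref{eqn:distinct}. So we must show that $Z_T$ contains exactly one point of each type.

By \eqref{eqn:Phi} and Lemma~\ref{lmm:proper}, the set $Z_T$ is analytic and compact, hence finite by (Z1). Fix a type, and let $\kappa(T)$ be the number of points of $Z_T$ of this type, counted with their multiplicities as zeros of $\Phi(\cdot,\cdot,T)$.

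Surround the points of $Z_T$ by small disjoint closed polydisks in the local coordinate $w$ on $X$. For $T'$ near $T$, properness shows that $Z_{T'}$ lies in the interiors of these polydisks. Each point of $Z_{T'}$ has the same type as the center of its polydisk. So $\kappa(T')=\kappa(T)$ by (Z2). Since $\mathcal{T}$ is connected, $\kappa$ is constant.

We compute $\kappa$ at $T=(\lambda,2\lambda,\dots,m\lambda)$ with $\lambda$ large. Put $\rho:=3m\lambda$. By Proposition~\ref{prp:bound} with $\Lambda=m$, every realization over $T$ has $g\in\nd(\rho)$. As $\lambda\geq A+\log\rho$, Lemma~\ref{lmm:shadowing} shows that every $g\in\nd(\rho)$ has exactly one $(\s^i,T_i)$-leg, namely $R^i_0(g,\cdot)$, and that
\begin{equation}
\label{eqn:large}
\abs{R_0^i(g,t)-c_0^i(t)}\leq1\qquad\text{for }t\geq T_i.
\end{equation}
Let $P$ be the closed polydisk of radius $2$ about $c:=(c_0^i(T_i))_{i=1}^m$. It lies in $\Omega$, and all functions over it are interior to $\nd(\rho)$. By \eqref{eqn:large}, every point of $Z_T$ lies over $P$, and its path \eqref{eqn:slide} never leaves $\Omega$. Its type is therefore the sheet on which it lies. On each sheet $g$ is a holomorphic function of $w$, and over $P$ the map $\Phi$ differs from $w-c$ by at most $1$ in each coordinate. Applying (Z2) to the linear homotopy between these two maps gives $\kappa(T)=1$.

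Thus $\kappa\equiv1$. Since multiplicities are positive, there is exactly one realization of each type over every $T\in\mathcal{T}$. The realizations of one type form a closed subset of $Z$. Its projection to $\mathcal{T}$ is a proper continuous bijection, hence a homeomorphism. This proves Theorem~\ref{thm:rays}.

For the converse, conjugate the given function into $\nd$ by Lemma~\ref{lmm:covering}. By Lemma~\ref{lmm:rays_legs}, its singular values have exponentially bounded addresses $\s^i$ and potentials $T_i>t_{\s^i}$. If two of these addresses overlapped, then by Lemma~\ref{lmm:shadowing} some forward images of the two rays would share a tail, contrary to the hypothesis. So the function is one of those classified above.
\end{proof}

It remains to justify Remark~\ref{rem:uniqueness}.

\begin{prp}[Necessity of the type]
\label{prp:count}
We have $D=1$ if and only if $m=1$. The $D$ functions that realize given addresses and potentials are pairwise not affinely conjugate.
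\end{prp}

\begin{proof}
If $m=1$, then $p$ is unbranched over $\C\setminus\{p(0)\}$. So $p(\zeta)=\zeta^d+w_1$ and $D=1$. If $m\geq2$, then $p$ is not of this form, so $p(e^\omega\zeta)\not\equiv p(\zeta)$. Hence $g(z)$ and $g(z+\omega)$ give different points of the same fiber of $\Pi$, and $D\geq2$.

Suppose that $\tilde g(az+b)=ag(z)+b$ with $g,\tilde g\in\nd$. Comparing the exponents and then the leading coefficients gives $a=1$ and $b=k\omega$ with $k\in\mathbb{Z}$. This conjugacy adds $k$ to every entry of the address of the asymptotic value. The asymptotic value has the same index $i$ for all points of $X$. So if $g$ and $\tilde g$ realize the same data, then $k=0$ and $g=\tilde g$.
\end{proof}

\section{Acknowledgements}
\label{sec:ack}

The problem for $d>1$ and its first solution are due to Bogdanov. The continuation from large potentials by Rouch\'e's theorem comes from F\"orster and Schleicher \cite{FS}, as does the observation that the number of pull-backs to be controlled grows very slowly with the parameter. Estimate \eqref{eqn:koebe} is the expansion lemma of Eremenko and Lyubich \cite{EL}, who also used singular values as local coordinates on parameter spaces. Lemma~\ref{lmm:covering} is a form of the classical Hurwitz covering. Lemmas~\ref{lmm:shadowing} and~\ref{lmm:rays_legs} are versions of results of Schleicher and Zimmer \cite{SZ}, which were carried over to $\nd$ in \cite{B2}. The ordering of points in the proof of Lemma~\ref{lmm:rays_legs} is the head-start argument of \cite{RRRS}.

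\end{document}
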